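\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url,microtype}
\usepackage[margin=1.3in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Suf}{Suf}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{The abundance of negative conjugation curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the center of a finitely generated group has infinite index, then for every generating set and every comparison radius, a proportion at least $c/n$ of the ball of radius $n$ has negative conjugation curvature, for all large $n$. The rate $1/n$ is optimal. Consequently a group with non-negative curvature outside a ball is virtually cyclic or has center of finite index. Nguyen and Wang proved this for groups with an undistorted element, and we remove that hypothesis from both of their splitting theorems. We also show that negative curvature has positive upper density in every group of exponential growth, and that negative curvature outside a ball forces non-amenability, as Bar-Natan, Duchin, and Kropholler suspected.
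\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Lower bounds on Ricci curvature severely restrict the fundamental group of a closed manifold. It is finite if the curvature is positive, by Bonnet--Myers, and virtually abelian if the curvature is non-negative, by Cheeger--Gromoll. Building on Ollivier's coarse Ricci curvature \cite{ollivier}, Bar-Natan, Duchin, and Kropholler \cite{BDK} defined a curvature $\kappa$ for Cayley graphs in which such statements can be posed directly for groups. An element is negatively curved if conjugating it by a generator lengthens it on average. They showed that a group is virtually abelian if $\kappa$ vanishes on the generators, and finite if $\kappa>0$ outside a ball.

Nguyen and Wang \cite{NW} took up the Cheeger--Gromoll side of the analogy. Suppose that $G$ contains an undistorted element of infinite order. They proved that $G$ is virtually abelian if $\kappa\ge0$ at all but finitely many points of a finite-index subgroup. If $\kappa\ge 0$ at all but finitely many points of $G$, they proved that $G$ is virtually cyclic or has center of finite index. The undistorted element plays the role of the line in the splitting theorem, and assuming that one exists leaves out, for instance, all infinite torsion groups.\footnote{Rigidity of Cayley graphs under Ollivier's own curvature is studied in \cite{BB}. Non-negativity there is imposed at adjacent vertices, whereas the hypotheses considered here say nothing about short elements.}

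A second line of work counts the points of each sign. All three signs have positive density in the Heisenberg group \cite{BDK,KM} and in the solvable Baumslag--Solitar groups \cite{TW}. These results are for the standard generators, and they rest on explicit formulas for word length.

Here we count negatively curved points in an arbitrary group with arbitrary generators. The resulting bound is sharp, and it contains the theorems of Nguyen and Wang with no undistorted element required. It also shows that their conclusions survive when infinitely many negatively curved points are allowed, provided these make up a proportion $o(1/n)$ of the ball of radius $n$.

\smallskip

\paragraph{\bf Main results.} Each implication below holds for all finite generating sets and all comparison radii.
\begin{itemize}
\item If the center of $G$ has infinite index, then for all large $n$ at least $c\cdot\#B_n/n$ points of the ball $B_n$ are negatively curved. If $G$ is not virtually abelian, this many can be found inside any given finite-index subgroup. (Theorems~\ref{thm:main} and~\ref{thm:threshold})
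\item The bound is attained, up to constants, in every polynomial growth degree. (Example~\ref{ex:sharp})
\item If the curvature is non-negative outside a ball, then $G$ is virtually cyclic or has center of finite index. If this is only known on a finite-index subgroup, then $G$ is virtually abelian. (Theorem~\ref{thm:splitting})
\item If $G$ has exponential growth, then negative curvature has positive upper density. If $G$ is non-amenable, it has positive lower density. (Theorem~\ref{thm:exp})
\item If the curvature is negative outside a ball, then $G$ is not amenable, or even inner amenable. Non-positive curvature is not enough. (Theorem~\ref{thm:nonamenable} and Example~\ref{ex:lamp})
\end{itemize}

The proof of the first result starts from a cancellation used in \cite{BDK,NW}: if few points of $B_n$ are negatively curved, then $B_n$ is almost invariant under conjugation. The work lies in ruling this out. It is easy when generators have conjugates of linearly growing length. When they do not, we show in Section~\ref{sec:short} that the lower central series stops at a finitely generated subgroup with finite abelianization. If that subgroup is finite, we are essentially in a nilpotent group. If it is infinite, the operator inequality of Section~\ref{sec:perfect} applies.

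\subsection{Definitions}

Throughout, $G$ is an infinite group with a finite generating set $S=S^{-1}$ not containing the identity $e$. Word length is $|g|$, cardinality is $\#$, and $B_n$ and $S_n$ are the ball and sphere of radius $n$ about $e$. The growth rate is $\omega(G,S)=\lim(\#B_n)^{1/n}$, and $G$ has exponential growth if $\omega>1$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Longer commutators are left-normed.

Fix a comparison radius $r\ge1$, and let $W$ be either $S_r$ or $B_r$. Following \cite{BDK}, put $\kappa_r(e)=0$ and
$$\kappa_r(g)=\frac{1}{|g|\cdot \#W}\sum_{w\in W}\bigl(|g|-|g^w|\bigr)\qquad (g\ne e).$$
Our theorems hold for both choices of $W$. The case $W=S$ is written $\kappa$. For a subgroup $\Lambda\le G$, let
$$N_\Lambda(n)=\#\{g\in B_n\cap\Lambda:\kappa_r(g)<0\},\qquad N(n)=N_G(n).$$
When $\Lambda$ is normal of finite index, we set $A_n=B_n\cap\Lambda$ and define the \emph{flux}
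$$\Phi(n)=\#\{(g,w)\in A_n\times S_r : g^w\notin A_n\}.$$

The group acts on functions $\xi\colon G\to\mathbb C$ by
$$(L_x\xi)(g)=\xi(x^{-1}g),\qquad (R_x\xi)(g)=\xi(gx),\qquad J_x=L_xR_x.$$
Thus $J_x\one_A=\one_{xAx^{-1}}$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $G,S,r,\Lambda$ and on other data once those are fixed, but never on the radius of a ball.

\subsection{Properties and examples}

\begin{Proposition}[Basic properties of the flux]\label{prop:basic}
Let $\Lambda$ be a normal subgroup of finite index in $G$.
\begin{enumerate}
\item\label{flux} If $m\le n$, then $\Phi(m)\le C\,N_\Lambda(n)$.
\item\label{volume} There is an integer $p$ such that $\#B_n\le[G:\Lambda]\cdot\#B_{j+p}\cdot\#A_{n-j}$ whenever $j\ge0$ and $n\ge j+p$.
\item\label{xi} There are functions $\xi_n$, supported in $B_{n+2r}$, with $\one_{A_n}\le\xi_n\le C$, such that for all $h\in G$ and $x\in\Lambda$,
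\begin{align*}
\|J_h\xi_n-\xi_n\|_1&\le C\,|h|\,\Phi(n),\\
\|L_x\xi_n-\xi_n\|_1+\|R_x\xi_n-\xi_n\|_1&\le C\,\bigl(\#A_{n+|x|+2r}-\#A_n\bigr).
\end{align*}
\item\label{overlap} If $x\in\Lambda$ and $h\in G$ satisfy $|x^h|>2n+4r$, then $\#(xA_n\cap A_n)\le C\,|h|\,\Phi(n)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) This is the cancellation argument of \cite{BDK,NW}. Sum $|g^w|-|g|$ over $(g,w)\in A_m\times W$. The terms with $g^w\in A_m$ cancel under the involution $(g,w)\mapsto(g^w,w^{-1})$. Every other term is at least $1$, because $\Lambda$ is normal. So the sum is at least $\Phi(m)$. On the other hand, each $g$ contributes at most $2r\cdot\#W$, and its contribution is positive only if $\kappa_r(g)<0$.

(2) Choose $p$ so that $B_p$ meets every coset of $\Lambda$. Then $B_{n-j-p}$ is covered by $[G:\Lambda]$ translates of $A_{n-j}$, and $B_n=B_{j+p}B_{n-j-p}$.

(3) Let $H=\langle S_r\rangle$. Cutting a geodesic into blocks of length $r$ shows that $G=B_{r-1}H$. So there is a set $F\subset B_{r-1}$ of left coset representatives for $H$ with $e\in F$. Put
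$$\xi_n=\sum_{b\in F}J_b\one_{A_n}.$$
(For $r=1$ this is just $\one_{A_n}$.) The claims about support and size are clear. Given $s\in S$, write $sb=b'u_{s,b}$ with $b'\in F$ and $u_{s,b}\in H$. The map $b\mapsto b'$ permutes $F$, so
$$J_s\xi_n-\xi_n=\sum_{b\in F}J_{b'}\bigl(J_{u_{s,b}}\one_{A_n}-\one_{A_n}\bigr).$$
For $w\in S_r$ we have $\|J_w\one_{A_n}-\one_{A_n}\|_1\le2\Phi(n)$, and each of the finitely many $u_{s,b}$ is a word in $S_r$. This proves the first estimate for $h\in S$, and the triangle inequality extends it to all $h$.

For the second estimate, note that $L_xJ_b=J_bL_{x^b}$ and $R_xJ_b=J_bR_{x^b}$. The element $x^b$ lies in $\Lambda$ and has length at most $|x|+2r$. So translating $A_n$ by it or its inverse, on either side, gives a subset of $A_{n+|x|+2r}$.

(4) Write $\xi=\xi_n$ and $\eta=J_h^{-1}\xi$. Then
$$\#(xA_n\cap A_n)\le\langle L_x\xi,\xi\rangle=\langle L_{x^h}\eta,\eta\rangle.$$
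Since $\xi$ is supported in $B_{n+2r}$, we have $\langle L_{x^h}\xi,\xi\rangle=0$. The right side is therefore at most $2\|\xi\|_\infty\|\eta-\xi\|_1$, and \eqref{xi} applies.
\end{proof}

\begin{Example}[The rate $1/n$]\label{ex:sharp}
Let $G=D_\infty\times\Z^{d-1}$ for $d\ge1$, where $D_\infty=\langle a,b\mid a^2,b^2\rangle$. Use the generators $a,b$ and the standard generators of $\Z^{d-1}$, and take $r=1$. The center has infinite index, and the sign of $\kappa(x,v)$ depends only on $x\in D_\infty$.

If $|x|$ is even, both $a$ and $b$ conjugate $x$ to $x^{-1}$. If $|x|\ge3$ is odd, one of them shortens $x$ by $2$ and the other lengthens it by $2$. If $|x|=1$, one fixes $x$ and the other lengthens it. So $\kappa(x,v)<0$ exactly when $x\in\{a,b\}$. Hence $N(n)\asymp n^{d-1}\asymp\#B_n/n$.
\end{Example}

\section{Groups with short conjugates}\label{sec:short}

Proposition~\ref{prop:basic}\eqref{overlap} bounds the flux from below as soon as a short element has a long conjugate. This section describes the groups in which the generators fail to have long conjugates at some scale. Sublinear growth of conjugates was considered by Cornulier \cite{cornulier}, and the first part of the proof below is a counting argument in that spirit.

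\begin{Proposition}[Trichotomy]\label{prop:tri}
Let $\Lambda$ be a group with a finite symmetric generating set $Y$, and suppose its center has infinite index. Put
$$\mu(m)=\max\bigl\{|y^h|_Y : y\in Y,\ |h|_Y\le m\bigr\}.$$
Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is $c>0$ such that $\mu(m)\ge cm$ for all $m\ge1$.
\item[(b)] The quotient of $\Lambda$ by some finite normal subgroup is torsion-free nilpotent of step at least $2$.
\item[(c)] The group $\Lambda$ has subexponential growth, and it contains an infinite finitely generated subgroup with finite abelianization.
\end{itemize}
\end{Proposition}

\begin{proof}
In this proof, balls and lengths are taken in $(\Lambda,Y)$.

First suppose that $\omega=\omega(\Lambda,Y)>1$. Let $Z$ be the center, and let $\beta(m)$ be the size of the image of $B_m$ in $\Lambda/Z$. Fix a lift of each element of this image. Every element of $B_m$ is one of the lifts times an element of a finite set $Z_m\subset Z$. Hence
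$$\#B_{km}\le\beta(m)^k(k+1)^{\#Z_m},$$
and letting $k\to\infty$ gives $\beta(m)\ge\omega^m$. (See \cite{zheng} for a more general statement.) The map $hZ\mapsto(y^h)_{y\in Y}$ is injective, so
$$\omega^m\le\beta(m)\le(\#B_{\mu(m)})^{\#Y}\le(\#Y+1)^{\mu(m)\#Y}.$$
Thus (a) holds.

Now suppose that $\Lambda$ has subexponential growth and that (a) fails. Since $\mu$ is non-decreasing and $\inf\mu(m)/m=0$, there is an $m$ with $\mu(2m)+1\le m$. As $[h,y]=(y^{-1})^hy$, we get
\begin{equation}\label{eq:contract}
[h,y]\in B_m\qquad\text{for all } h\in B_{2m},\ y\in Y.
\end{equation}
By induction, all commutators $[y_1,\dots,y_j]$ of generators lie in $B_m$. For fixed $j$, these normally generate the $j$th term $\Lambda_j$ of the lower central series. The finite set $B_m$ has only finitely many subsets, so the series stabilizes. Write $K=\Lambda_j=\Lambda_{j+1}$, so that $K=[K,\Lambda]$.

Let $E=K\cap B_m$. For $x\in E$ and $y\in Y$, both $[x,y]$ and $[x^2,y]$ belong to $E$, by \eqref{eq:contract}. In particular $x^y=x[x,y]\in\langle E\rangle$, so $\langle E\rangle$ is normal in $\Lambda$. It contains normal generators of $K$, and therefore $K=\langle E\rangle$ is finitely generated.

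We claim that $V=K^{\rm ab}\otimes\R$ is zero. The image of $E$ is a finite symmetric spanning set of $V$, so its convex hull is the unit ball of a norm. For $y\in Y$, let $D_y$ be the linear map on $V$ induced by $x\mapsto[x,y]$, that is, conjugation by $y$ minus the identity. Since $[x^2,y]\in E$ for $x\in E$, we have $\|D_y\|\le1/2$. A product of $k$ such maps has norm at most $2^{-k}$. It also preserves the image of $K$, which is a lattice in $V$, so it vanishes when $k$ is large. But $K=[K,\Lambda]$ gives $V=\sum_yD_yV$. Iterating this identity $k$ times proves the claim. Thus $K$ has finite abelianization.

If $K$ is infinite, (c) holds. If $K$ is finite, divide the nilpotent group $\Lambda/K$ by its finite torsion subgroup. The result is a torsion-free nilpotent quotient of $\Lambda$ with finite kernel. If it were abelian, $[\Lambda,\Lambda]$ would be finite. Then each generator would have a centralizer of finite index, and so the center would have finite index. Hence (b) holds.
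\end{proof}

\section{Subgroups with finite abelianization}\label{sec:perfect}

We show that in the presence of an infinite finitely generated subgroup with finite abelianization, a F\o lner set of diameter $n$ must have a definite proportion moved by conjugators of length $O(n)$.

The algebraic input is that first differences on a group with finite abelianization are controlled by second differences. This appears in Ozawa's work on sums of squares \cite{ozawa}; see also \cite{MN}. For a vector that is exactly invariant under conjugation, the next inequality is a quantitative form of isolation of the trivial character, the property (ET) studied in \cite{OSV,ISV}. We need a version that tolerates errors at every scale.

Throughout this section, $K$ is a group with finite abelianization and a finite symmetric generating set $Y$. For a unitary representation $\pi$ of $K$, write
$$\Delta_\pi=\sum_{y\in Y}(\pi_y-1)^*(\pi_y-1).$$

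\begin{Proposition}[An operator inequality]\label{prop:operator}
There is $C=C(K,Y)$ with the following property. Let $L$ and $R$ be commuting unitary representations of $K$ on a Hilbert space, and let $J_x=L_xR_x$. Then for every $\delta>0$,
$$\Delta_L(\Delta_L+\delta^2)^{-1}\le C\,\bigl(\Delta_L+\Delta_R+\delta^{-2}\Delta_J\bigr).$$
\end{Proposition}

\begin{proof}
Let $I$ be the augmentation ideal of $\R[K]$. Since $I/I^2\cong K^{\rm ab}\otimes\R=0$, we have $I=I^2$. The elements $y-1$ generate $I$ as a left ideal, so
$$I=\sum_{y,z\in Y}\R[K]\,(z-1)(y-1).$$
Express each $y-1$ in this way, and put $d_y=L_y-1$. For every vector $u$ we obtain
\begin{equation}\label{eq:second}
\sum_{y}\|d_yu\|^2\le C\sum_{y,z}\|d_zd_yu\|^2.
\end{equation}

Let $v$ be any vector. We apply \eqref{eq:second} to $u=Tv$, where $T=(\Delta_R+\delta^2)^{-1/2}$. The operator $T$ commutes with $L$, and
$$d_y=(R_y^{-1}-1)+R_y^{-1}(J_y-1).$$
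Therefore
$$d_zd_yu=T(R_y^{-1}-1)\,d_zv+T\,d_zR_y^{-1}(J_y-1)v.$$
We have $\|T\|\le\delta^{-1}$. Also $\|T(R_y^{-1}-1)\|=\|(R_y-1)T\|\le1$, because $(R_y-1)^*(R_y-1)\le\Delta_R$. It follows that
$$\|d_zd_yu\|\le\|d_zv\|+2\delta^{-1}\|(J_y-1)v\|.$$
The left side of \eqref{eq:second} equals $\langle\Delta_LT^2v,v\rangle$, so
$$\Delta_L(\Delta_R+\delta^2)^{-1}\le C(\Delta_L+\delta^{-2}\Delta_J).$$
The same inequality holds with $L$ and $R$ exchanged.

Finally, for real $a,b\ge0$,
$$\frac a{a+\delta^2}\le\frac a{b+\delta^2}+\frac b{a+\delta^2},$$
since the first term on the right suffices if $b\le a$ and the second if $b\ge a$. Apply this to the commuting operators $\Delta_L$ and $\Delta_R$.
\end{proof}

\begin{Proposition}[F\o lner sets are moved by conjugation]\label{prop:folner}
Suppose that $K$ is an infinite subgroup of $G$. There is $C$ such that for every $n\ge1$ and every $\xi\colon G\to[0,\infty)$ supported in $B_n$,
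$$\|\xi\|_2^2\le C\,\|\xi\|_\infty\Bigl(\sum_{y\in Y}\bigl(\|L_y\xi-\xi\|_1+\|R_y\xi-\xi\|_1\bigr)+n\max_{s\in S}\|J_s\xi-\xi\|_1\Bigr).$$
\end{Proposition}

\begin{proof}
For $0<\theta<1$, run the following walk on $K$ from $e$. At each stage, stop with probability $1-\theta$, and otherwise multiply on the right by a uniformly random element of $Y$. Let $X$ be the final position, and put $\delta^2=2\#Y(1-\theta)/\theta$. For a unitary representation $\pi$, let $P_\pi$ be the average of the $\pi_y$ over $y\in Y$. Then $\Delta_\pi=2\#Y(1-P_\pi)$, and so
\begin{equation}\label{eq:resolvent}
\E\,\pi_X=(1-\theta)(1-\theta P_\pi)^{-1}=\delta^2(\Delta_\pi+\delta^2)^{-1}.
\end{equation}
Consequently
$$q_\pi(\xi):=\langle\Delta_\pi(\Delta_\pi+\delta^2)^{-1}\xi,\xi\rangle=\tfrac12\,\E\|\pi_X\xi-\xi\|_2^2.$$

We work with the representations $L,R,J$ of $K$ on $\ell^2(G)$. Let $v=\delta^2(\Delta_J+\delta^2)^{-1}\xi$. By functional calculus,
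$$\|\xi-v\|_2^2+\delta^{-2}\langle\Delta_Jv,v\rangle=q_J(\xi).$$
Apply Proposition~\ref{prop:operator} to $v$. The non-negative quadratic forms $q_L$ and $\langle(\Delta_L+\Delta_R)\,\cdot\,,\cdot\,\rangle$ have norms at most $1$ and $8\#Y$. So we may replace $v$ by $\xi$ in both of them, at the cost of a factor $2$ and an error $C\|\xi-v\|_2^2$. This gives
\begin{equation}\label{eq:walk}
\E\|L_X\xi-\xi\|_2^2\le C\Bigl(\langle(\Delta_L+\Delta_R)\xi,\xi\rangle+\E\|J_X\xi-\xi\|_2^2\Bigr),
\end{equation}
with $C$ independent of $\theta$.

We now choose $\theta$, measuring all lengths in $(G,S)$. The probability $\Prob(|X|>2n)$ is continuous in $\theta$ and tends to $0$ as $\theta\to0$. It tends to $1$ as $\theta\to1$. Indeed, for the regular representation of $K$, the operator \eqref{eq:resolvent} converges strongly to the projection onto the invariant vectors, and this is zero because $K$ is infinite. So we can arrange that
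$$\Prob(|X|>2n)=\tfrac13.$$
When $|X|>2n$, the functions $L_X\xi$ and $\xi$ have disjoint supports. Hence the left side of \eqref{eq:walk} is at least $\frac23\|\xi\|_2^2$.

It remains to bound $\E|X|$, which we do as in L\'evy's maximal inequality. Let $\alpha$ be the probability that the walk ever leaves $B_{4n}$. After the first exit, the remaining displacement is an independent copy of $X$. With probability $2/3$ it has length at most $2n$, and then $|X|>2n$. So $\frac23\alpha\le\frac13$, that is, $\alpha\le\frac12$.

Now divide the walk into pieces, starting a new piece whenever the walk is at distance more than $4n$ from the start of the current one. The expected number of completed pieces is $\alpha/(1-\alpha)\le1$. Each has displacement at most $4n+\max_{y\in Y}|y|$, and the last, unfinished piece has displacement at most $4n$. Thus $\E|X|\le Cn$, and
$$\E\|J_X\xi-\xi\|_2^2\le\|\xi\|_\infty\,\E\|J_X\xi-\xi\|_1\le Cn\,\|\xi\|_\infty\max_{s\in S}\|J_s\xi-\xi\|_1.$$
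Similarly $\|\pi_y\xi-\xi\|_2^2\le\|\xi\|_\infty\|\pi_y\xi-\xi\|_1$ for $\pi=L,R$. Substituting into \eqref{eq:walk} completes the proof.
\end{proof}

\section{Counting negatively curved points}

We use two standard facts about a finitely generated torsion-free nilpotent group $Q$ of step $d$; see \cite{bass,guivarch} and \cite[Chapter 14]{DK}. First, its balls have size $\asymp n^D$ for some integer $D$. Second, if $z\ne e$ lies in the $d$th term of the lower central series, then $|z^k|\ge c\,k^{1/d}$ for all $k\ge1$.

\begin{Theorem}[Negative curvature is abundant]\label{thm:main}
Let $(G,S)$ and $r\ge1$ be arbitrary. Let $\Lambda$ be a normal subgroup of finite index in $G$, possibly $G$ itself, whose center has infinite index. Then there is $c>0$ such that
$$N_\Lambda(n)\ge c\,\frac{\#B_n}{n}\qquad\text{for all sufficiently large } n.$$
\end{Theorem}

\begin{proof}
Choose a finite symmetric generating set $Y$ of $\Lambda$. Since $\Lambda$ has finite index, $|\cdot|_Y$ and $|\cdot|$ agree on $\Lambda$ up to constant factors. We follow the three cases of Proposition~\ref{prop:tri}.

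In cases (a) and (b) we will find constants $M,c$ and, for each large $n$, elements $x,h\in\Lambda$ with
\begin{equation}\label{eq:goal}
|h|\le Mn,\qquad|x^h|>3n,\qquad\#(xA_n\cap A_n)\ge c\cdot\#B_n.
\end{equation}
This suffices, because parts \eqref{overlap} and \eqref{flux} of Proposition~\ref{prop:basic} then give $\#B_n\le Cn\,\Phi(n)\le Cn\,N_\Lambda(n)$.

\smallskip
\emph{Case} (a). For a suitable $M$, there are $x\in Y$ and $h\in\Lambda$ satisfying the first two conditions of \eqref{eq:goal}. With $j=\max_{y\in Y}|y|$, we have $xA_{n-j}\subset xA_n\cap A_n$. The third condition follows from Proposition~\ref{prop:basic}\eqref{volume}.

\smallskip
\emph{Case} (b). Let $Q$ be the nilpotent quotient, of step $d\ge2$. Choose $y_1,\dots,y_d\in Y$ such that the image $z$ of $[y_1,\dots,y_d]$ in $Q$ is nontrivial. Put
$$x=[y_1^k,\dots,y_{d-1}^k],\qquad h=y_d^{tn},$$
where $x=y_1^k$ if $d=2$. Here $k=\lfloor\epsilon n\rfloor$, with $\epsilon>0$ fixed so small that $|x|\le n/2$, and $t$ is a positive integer to be chosen.

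In $Q$, commutators of length $d$ are multiplicative in each variable, so $[x,h]$ maps to $z^{k^{d-1}tn}$. Hence $|[x,h]|\ge c\,t^{1/d}n$ for large $n$, with $c$ independent of $t$. Fix $t$ so that $c\,t^{1/d}>4$. Then $|x^h|\ge|[x,h]|-|x|>3n$, and $|h|\le Mn$ for some constant $M$. Finally $xA_{\lfloor n/2\rfloor}\subset xA_n\cap A_n$. Since $\#B_n\asymp n^D$, Proposition~\ref{prop:basic}\eqref{volume} gives $\#A_{\lfloor n/2\rfloor}\ge c\cdot\#B_n$. This proves \eqref{eq:goal}.

\smallskip
\emph{Case} (c). Now $G$ has subexponential growth, and $\Lambda$ contains an infinite subgroup $K$ with finite abelianization and a finite symmetric generating set $Y'$. Let $\ell=2r+\max_{y\in Y'}|y|$. For $0\le m\le n-\ell$, apply Proposition~\ref{prop:folner} to the function $\xi_m$ of Proposition~\ref{prop:basic}\eqref{xi}. We get
\begin{equation}\label{eq:casec}
\#A_m\le\|\xi_m\|_2^2\le C_0\bigl(\#A_{m+\ell}-\#A_m\bigr)+C_0\,n\,\Phi(m),
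\end{equation}
with $C_0$ independent of $m$ and $n$. With $p$ as in Proposition~\ref{prop:basic}\eqref{volume}, subexponential growth lets us fix an integer $k\ge1$ such that
$$[G:\Lambda]\cdot\#B_{k\ell+p}\le\Bigl(1+\frac1{2C_0}\Bigr)^k.$$
For all $n\ge k\ell+p$ we then have
$$\#A_n\le\#B_n\le\Bigl(1+\frac1{2C_0}\Bigr)^k\#A_{n-k\ell}.$$
So some $m\in\{n-\ell,n-2\ell,\dots,n-k\ell\}$ satisfies $\#A_{m+\ell}-\#A_m\le\#A_m/(2C_0)$. For this $m$, inequality \eqref{eq:casec} gives $\#A_m\le2C_0\,n\,\Phi(m)$. Therefore
$$c\cdot\#B_n\le\#A_{n-k\ell}\le\#A_m\le 2C_0\,n\,\Phi(m)\le Cn\,N_\Lambda(n).\qedhere$$
\end{proof}

The hypothesis on the center cannot be weakened, and so the theorem characterizes two classes of groups.

\begin{Theorem}[The threshold $1/n$]\label{thm:threshold}
Let $G$ be an infinite finitely generated group.
\begin{enumerate}
\item The center of $G$ has finite index if and only if $\liminf_n\, n\,N(n)/\#B_n=0$ for some $S$ and $r$.
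\item The group $G$ is virtually abelian if and only if $\liminf_n\, n\,N_\Lambda(n)/\#B_n=0$ for some $S$ and $r$ and some finite-index subgroup $\Lambda$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If the center has infinite index, apply Theorem~\ref{thm:main} with $\Lambda=G$. If $G$ is not virtually abelian, apply it to the normal core of $\Lambda$, whose center must have infinite index.

The converses are known. If the center has finite index, then $G$ has a finite generating set closed under conjugation, for which $\kappa\equiv0$ (see \cite{NW}). If $G$ is virtually abelian, then by \cite{BDK} it has a generating set for which $\kappa$ vanishes on a finite-index subgroup.
\end{proof}

\section{Non-negative curvature outside a ball}

For $r=1$ and groups with an undistorted element, the first two parts of the next theorem are \cite[Theorems 1.3 and 1.4]{NW}. The third part extends the finiteness theorem of \cite{BDK} to all radii.

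\begin{Theorem}[Splitting without a line]\label{thm:splitting}
Let $(G,S)$ be an infinite finitely generated group, and let $r\ge1$.
\begin{enumerate}
\item If $\kappa_r\ge0$ at all but finitely many points of a finite-index subgroup, then $G$ is virtually abelian.
\item If $\kappa_r\ge0$ outside a ball, then $G$ is virtually cyclic or has center of finite index.
\item There is no ball outside of which $\kappa_r>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Lambda$ be the normal core of the given subgroup in (1), and let $\Lambda=G$ in (2). In either case $N_\Lambda(n)$ is bounded. By Theorem~\ref{thm:main}, either the center of $\Lambda$ has finite index or $\#B_n=O(n)$. Groups of linear growth are virtually cyclic \cite{WvdD}. This proves (1) and (2).

If $\kappa_r>0$ outside a ball, then by (2) the group has an infinite center or a normal infinite cyclic subgroup. Each element $g$ of such a subgroup has all of its conjugates in $\{g,g^{-1}\}$, so $\kappa_r(g)=0$. This is a contradiction.
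\end{proof}

The conclusions of (1) and (2) are exact. Every group that satisfies one of them has a generating set satisfying the corresponding hypothesis with $r=1$, by \cite{BDK} and \cite[Theorem 1.4]{NW}.

\section{Groups of exponential growth}

When spheres make up a definite proportion of balls, we can remove the factor $1/n$. The tool is an inequality of Bishop--Gromov type: apart from an error controlled by the negatively curved points, balls grow no faster than in an abelian group. The proof shows that lexicographically least geodesics have their letters in increasing order, except near points where conjugation changes length.

\begin{Proposition}[Volume comparison]\label{prop:BG}
For each $k\ge1$ there is a constant $C_k$ such that for all $n\ge2kr$,
$$\#B_n\le2(k+1)^{\#S_r}\cdot\#B_{n-kr}+C_k\,N(n).$$
\end{Proposition}

\begin{proof}
We use the flux for $\Lambda=G$. For $|g|\ge r$, consider the nonempty sets
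$$\Pre(g)=\{t\in S_r:|t^{-1}g|=|g|-r\},\qquad\Suf(g)=\{t\in S_r:|gt^{-1}|=|g|-r\}.$$
Call $g$ \emph{balanced} if $\Pre(g)=\Suf(g)$.

Suppose that $g\in S_j$ is unbalanced. Then for some $t\in S_r$, one of $t^{-1}g$ and $gt^{-1}$ has length $j-r$ and the other is longer. These two elements are conjugate by $t^{\pm1}$. So $g$ has the form $w^{-1}u$ or $uw$ for a pair $(u,w)$ counted by $\Phi(j-r)$. By Proposition~\ref{prop:basic}\eqref{flux}, each sphere $S_j$ with $r\le j\le n$ therefore contains at most $C\,N(n)$ unbalanced elements.

Fix a total order on $S_r$. Given $g\in B_n\ssm B_{n-kr}$, set $g_0=g$, and for $1\le i\le k$ put
$$t_i=\min\Pre(g_{i-1}),\qquad g_i=t_i^{-1}g_{i-1}.$$
Thus $g=t_1\cdots t_ig_i$ and $|g_i|=|g|-ir$. All the $g_i$ have length greater than $n-2kr$. Hence the number of $g$ for which one of $g_0,\dots,g_{k-1}$ is unbalanced is at most
$$k\,(\#S_r)^k\cdot2kr\cdot C\,N(n).$$

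Suppose instead that $g_0,\dots,g_{k-1}$ are all balanced, and let $1\le i<k$. Since $g_{i-1}=t_ig_i$ and $|g_{i-1}|=r+|g_i|$, we have $\Suf(g_i)\subset\Suf(g_{i-1})$. Therefore
$$t_{i+1}\in\Pre(g_i)=\Suf(g_i)\subset\Suf(g_{i-1})=\Pre(g_{i-1}),$$
and so $t_i\le t_{i+1}$. There are at most $(k+1)^{\#S_r}$ non-decreasing words $t_1\cdots t_k$, and $g_k\in B_{n-kr}$. Adding the two counts and the elements of $B_{n-kr}$ gives the result.
\end{proof}

\begin{Theorem}[Positive density]\label{thm:exp}
Let $(G,S)$ have exponential growth, and let $r\ge1$. For every $\epsilon>0$ there is $c>0$ such that
$$N(n)\ge c\cdot\#B_n$$
for a set of integers $n$ of lower density at least $1-\epsilon$. If $\inf_n\#B_{n+1}/\#B_n>1$, in particular if $G$ is non-amenable, then such a bound holds for all large $n$.
\end{Theorem}

\begin{proof}
Fix $k$, and set
$$a_n=\log\frac{\#B_n}{\#B_{n-kr}},\qquad\tau_k=\log\bigl(4(k+1)^{\#S_r}\bigr).$$
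Whenever $n\ge2kr$ and $a_n\ge\tau_k$, Proposition~\ref{prop:BG} gives $N(n)\ge\#B_n/(2C_k)$.

We have $0\le a_n\le\log\#B_{kr}$. By telescoping, the Ces\`aro means of $(a_n)$ converge to $kr\log\omega$, where $\omega=\omega(G,S)>1$. So the set of $n$ with $a_n\ge\tau_k$ has lower density at least
$$\frac{kr\log\omega-\tau_k}{\log\#B_{kr}},$$
which tends to $1$ as $k\to\infty$.

If $\#B_{n+1}\ge(1+\eta)\#B_n$ for all $n$, with $\eta>0$, then $a_n\ge kr\log(1+\eta)$. This exceeds $\tau_k$ once $k$ is large. In a non-amenable group such an $\eta$ exists by F\o lner's criterion.
\end{proof}

\section{Negative curvature outside a ball}

Nguyen and Wang \cite[Theorem 1.5]{NW} showed that $G$ has exponential growth if $\kappa<0$ at all but finitely many points of an infinite normal subgroup. It is suggested in \cite{BDK} that negative curvature should force non-amenability. This follows by running the cancellation argument with a mean in place of a ball. We call $G$ \emph{inner amenable} if it carries a conjugation-invariant mean that vanishes on finite sets.

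\begin{Theorem}[Negative curvature implies non-amenable]\label{thm:nonamenable}
Suppose that $\kappa_r<0$ at all but finitely many points of an infinite normal subgroup $\Lambda$ of $G$. Then no mean on $\Lambda$ that vanishes on finite sets is invariant under conjugation by $G$. In particular $G$ is not amenable, and if $\Lambda=G$ then it is not inner amenable.
\end{Theorem}

\begin{proof}
Suppose $m$ is such a mean. The functions $\varphi_w(g)=|g^w|-|g|$ are bounded and satisfy $\varphi_w(g)=-\varphi_{w^{-1}}(g^w)$. So $m(\varphi_w)=-m(\varphi_{w^{-1}})$, and $\varphi=\sum_{w\in W}\varphi_w$ has mean zero. But $\varphi$ is integer-valued and is positive wherever $\kappa_r<0$. Hence $m(\varphi)\ge1$, a contradiction.

If $G$ were amenable, then $\Lambda\rtimes G$ would be amenable too. Its action on $\Lambda$ by left translation and conjugation would then preserve a mean. This mean would vanish on finite sets, because it is invariant under translations of the infinite group $\Lambda$.
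\end{proof}

\begin{Example}[A non-positively curved amenable group]\label{ex:lamp}
Let $G=(\Z/2\Z)\wr\Z=\langle a,t\rangle$, where $a$ is a lamp and $t$ is the shift, and take $S=\{t,at\}^{\pm1}$. We claim that $\kappa\le0$ everywhere. (For the generators $a,t$ there are points of positive curvature \cite{KM}.)

Put the lamps on the edges of $\Z$. Each generator moves the lamplighter one step and may or may not switch the edge crossed. If $g$ has final position $k$, and $[u,v]$ is the smallest interval containing $0$, $k$, and the lit edges, then
$$|g|=2(v-u)-|k|.$$
Since $\kappa(g)=\kappa(g^{-1})$, we may assume $k\ge0$. Let $s$ be a generator that moves by $\sigma=\pm1$. In the coordinates of $g$, the conjugate $g^s$ starts at $\sigma$ and ends at $k+\sigma$. Its lamps can differ from those of $g$ only on the edges joining $0$ to $\sigma$ and $k$ to $k+\sigma$. Let $[u_s,v_s]$ be its interval in these coordinates.

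If $v=k$, then $v_s\ge v+\sigma$. If $v>k$, the edge $[v-1,v]$ is lit in $g$. It stays lit unless $\sigma=1$ and $v=k+1$, and in that case the walk ends at $v$. So $v_s\ge v$. In both situations, the average of $v_s$ over $S$ is at least $v$. Symmetrically, the average of $u_s$ is at most $u$. The length formula now gives $\kappa(g)\le0$.

By Theorem~\ref{thm:exp}, this amenable group has $\kappa<0$ on a set of positive upper density. So the hypothesis of Theorem~\ref{thm:nonamenable} cannot be relaxed to non-positivity, even with strict inequality on such a set.
\end{Example}

\section{Directions for future study}

Theorem~\ref{thm:main} is optimal for the class of groups to which it applies, but the extremal groups in Example~\ref{ex:sharp} are virtually abelian. We do not know whether any other group attains the rate $1/n$.

\begin{Question}
Suppose that $G$ is not virtually abelian. Does negative curvature have positive upper density for every generating set?
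\end{Question}

Theorem~\ref{thm:exp} answers this for groups of exponential growth. We have not settled it for polynomial or intermediate growth, and the flux alone cannot do so. Indeed $\Phi(n)\le C\cdot\#(B_n\ssm B_{n-2r})$, which is $o(\#B_n)$ when the balls form a F\o lner sequence. In the Heisenberg group, the positive density found in \cite{BDK,KM} comes from rounding in the word length formula, and the resulting positive and negative curvatures nearly cancel over a ball. A general argument would have to detect this oscillation.

The groups admitting positive or non-negative curvature outside a ball are now completely classified. For negative curvature, Theorem~\ref{thm:nonamenable} gives a necessary condition, and it would be interesting to find one that is also sufficient.

\end{document}
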